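# The constrained modified KP hierarchy and the classification of generalized Miura transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the generalized Kupershmidt–Wilson theorem. Consider a monic pseudo-differential operator of any complex order whose coefficients are differential polynomials in finitely many free fields, the first two of weights at most one and two. It carries the second Gelfand–Dickey bracket, plus an arbitrary multiple of the third, if and only if it is an ordered product of linear factors, second-order factors containing a sum of squares, and their inverses. In particular, the factorization into linear terms is the only such Miura transformation of the constrained modified KP hierarchy with the minimal number of fields. For the second bracket and real definite free fields, the condition on weights is automatic.

---

Free fields give the simplest description of classical $W$-algebras. The model is the Kupershmidt–Wilson (KW) theorem [1,2], by which the second Gelfand–Dickey (GD) bracket becomes constant when the Lax operator is split into linear factors. The theorem remains true with inverse linear factors [3–5], and it has a general formulation for Poisson vertex algebras [6]. Shaw and Tu [7], and independently Liu [8], extended it to the constrained modified KP (cmKP) hierarchy [9], whose second Hamiltonian structure is the sum of the second and third GD brackets.

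These results construct Miura transformations but do not say which others exist. Romans [10], Watts [11], and Lu and Pope [12] found realizations of $W_N$ with arbitrarily many fields, by substituting energy-momentum tensors at non-adjacent nodes of the Dynkin diagram. For $W_3$, Romans related the closure condition [13] on the cubic term to Jordan algebras with a cubic norm. The four exceptional solutions were later shown, case by case, not to quantize [14,15]. A complete analysis of two-field realizations of $W_3$ is given in [16]. We know of no classification for general order, for pseudo-differential operators, or for the cmKP bracket.

In this letter we give such a classification at the classical level, for every order and every number of fields. We borrow from [10] the idea of reading a Jordan algebra off the cubic term. The main new step is to derive and solve two identities which determine the algebra and the derivative terms together.

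The cmKP Lax operator is $K_n=\partial^n+v_1\partial^{n-1}+\cdots+v_n+\partial^{-1}v_{n+1}$. In terms of $L=\partial K_n$, its second structure is the case $c=1$ of the Hamiltonian map
$$\Omega_c(X)=(LX)_+L-L(XL)_++c\Big[L,\int^x \mathrm{res}[L,X]\Big] \tag{1}$$
(see Proposition 1 of [7]). We allow any $c\in\mathbb C$ and, as in [17], any operator
$$L=\partial^\kappa+u_1\partial^{\kappa-1}+u_2\partial^{\kappa-2}+\cdots,\qquad \kappa\in\mathbb C. \tag{2}$$

*Free fields* are finitely many fields $w_i$ with
$$\{w_i,w_j\}=-g_{ij}\,\delta', \tag{3}$$
where $g$ is a constant symmetric complex matrix, possibly degenerate. A functional $H$ generates the flow $\dot w_i=-\sum_j g_{ij}(\delta H/\delta w_j)'$.

Suppose the $u_k$ are differential polynomials in the $w_i$. We call $L$ a *Miura transformation for $\Omega_c$* if, for every finite sum $X=\sum_{k\ge1}\partial^{k-1-\kappa}h_k(x)$, the flow of $\int\mathrm{res}(XL)=\sum_k\int h_ku_k$ gives $\dot L=\Omega_c(X)$. By the chain rule, any functional $H$ of the $u_k$ then gives $\dot L=\Omega_c(\delta H/\delta L)$.

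Give $w_i^{(j)}$ the weight $j+1$. We call $L$ *admissible* if $u_1$ and $u_2$ have weights at most $1$ and $2$. Nothing is assumed about the other coefficients.

A *block* is an operator
$$B=\partial-a\qquad\text{or}\qquad B=(\partial-a)(\partial-b)-\tfrac12\sum_{l=1}^m\phi_l^2,\quad m\ge1. \tag{4}$$
Consider an ordered product, possibly empty, in which each block has its own fields:
$$L=B_1^{\pm1}B_2^{\pm1}\cdots B_s^{\pm1}. \tag{5}$$
List all the fields of types $a$ and $b$ as $a_1,\dots,a_d$, and all the others as $\phi_l$. Let $\epsilon_i$ and $\eta_l$ be the exponents of the blocks containing $a_i$ and $\phi_l$. The relevant brackets are
$$\{a_i,a_j\}=(c-\epsilon_i\delta_{ij})\delta',\qquad \{\phi_k,\phi_l\}=-\eta_l\delta_{kl}\delta',\qquad \{a_i,\phi_l\}=0. \tag{6}$$

**Theorem:** *$L$ is an admissible Miura transformation for $\Omega_c$ if and only if it has the form (5), where the $a_i$ and $\phi_l$ are affine-linear functions of the $w$'s satisfying (6). In particular $\kappa=\sum_i\epsilon_i$ is an integer. The factorization is unique up to orthogonal changes of the $\phi$'s within each block.*

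Propositions 2 and 4 of [7] are the "if" part for $c=1$ and linear blocks. The new assertion is the converse, together with uniqueness. We begin with two preparatory statements, which are essentially known [4,7,12].

**Proposition 1:** *Let $\chi$ be a further field, commuting with the $w_i$, with $\{\chi,\chi\}=-c\,\delta'$. Put $L^\chi=e^{\int\chi}Le^{-\int\chi}$. Then $L$ is a Miura transformation for $\Omega_c$ if and only if $L^\chi$ is one for $\Omega_0$.*

*Proof*: Conjugation commutes with $\mathrm{res}$ and with $(\cdot)_+$. So $L$ is a Miura transformation for $\Omega_c$ exactly when the $w$-part of the flow of $H=\int\mathrm{res}(XL^\chi)$ moves $L^\chi$ by $\Omega_c(X)$, evaluated at $L^\chi$.

A variation $\delta\chi=h'$ changes $L^\chi$ by $[h,L^\chi]$. Hence $\delta H/\delta\chi=\gamma:=-\int^x\mathrm{res}[L^\chi,X]$. The $\chi$-part of the flow is $\dot\chi=-c\gamma'$. It moves $L^\chi$ by $-c[\gamma,L^\chi]$, which cancels the last term of (1). □

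**Proposition 2:** *Every product (5) with brackets (6) is an admissible Miura transformation for $\Omega_c$.*

*Proof*: Admissibility is clear. Passing to $L^\chi$ replaces $a_i$ by $a_i+\chi$, so by Proposition 1 we may take $c=0$.

Let $L=L_1L_2$, where the factors are Miura transformations in mutually commuting fields. Their gradients are $L_2X$ and $XL_1$, so
$$\dot L=(LX)_+L-L_1(L_2XL_1)_+L_2+L_1(L_2XL_1)_+L_2-L(XL)_+=\Omega_0(X).$$
Similarly, $\delta(L^{-1})=-L^{-1}\delta L\,L^{-1}$ shows that $L^{-1}$ is a Miura transformation for the opposite bracket.

It remains to treat one block. The case $\partial-a$ is immediate, and it gives the case $(\partial-a)(\partial-b)$. Add $q=-\frac12\sum\phi_l^2$ to this operator, and take $X=\partial^{-2}h_1+\partial^{-1}h_2$. Neither $(LX)_+$ nor $(XL)_+$ changes, and $\Omega_0(X)$ changes by $h_2q'+2h_2'q$. This equals $\dot q$ under the flow $\dot\phi_l=(h_2\phi_l)'$ generated by $\int h_2q$. □

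We turn to the converse. In Propositions 3–5, $L$ is an admissible Miura transformation for $\Omega_0$, and $g$ is invertible. We regard $w$ as taking values in a vector space $V$ with the nondegenerate symmetric form $\langle\,,\rangle=g^{-1}$.

Let $\Lambda(z)=z^\kappa+u_1z^{\kappa-1}+\cdots$ be the symbol of $L$, and define $p_k$ by
$$\Phi=\log\Lambda=\kappa\log z-\sum_{k\ge1}\frac{p_k}{kz^k}. \tag{7}$$
Thus $p_1=-u_1$, $p_2=u_1^2-2u_2$ and $\frac13p_3=-u_3+u_1u_2-\frac13u_1^3$.

The functionals $-\int hp_1$, $-\frac12\int hp_2$ and $-\frac13\int p_3$ have the gradients
$$\partial^{-\kappa}h,\qquad \partial^{1-\kappa}h-\partial^{-\kappa}hu_1,\qquad \partial^{2-\kappa}-\partial^{1-\kappa}u_1+\partial^{-\kappa}(u_1^2-u_2).$$
Substitution in (1) gives their flows:
$$\dot L=hL-Lh, \tag{8}$$
$$\dot L=(h\partial+h')L-L\big(h\partial+(1-\kappa)h'\big), \tag{9}$$
$$\dot L=(\partial^2+p_1')L-L(\partial^2-p_1'). \tag{10}$$
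In terms of the symbol, (10) reads
$$\dot\Lambda=2z\Lambda'+\Lambda''+p_1'\Lambda+\sum_{j\ge0}\frac1{j!}\,p_1^{(j+1)}\,\partial_z^j\Lambda. \tag{11}$$

**Proposition 3:** *After discarding fields on which $L$ does not depend and shifting $w$ by a constant, each $u_k$ is homogeneous of weight $k$. Moreover,*
$$p_1=\langle e,w\rangle,\qquad \tfrac13\int p_3=\int\Big(\tfrac13\langle w,w\cdot w\rangle+\tfrac12\langle w,Sw'\rangle\Big). \tag{12}$$
*Here $S$ is antisymmetric, and $\cdot$ is a commutative product with unit $e$, satisfying $\langle u\cdot v,w\rangle=\langle u,v\cdot w\rangle$ and $\langle e,e\rangle=\kappa$. The data (12) determine $L$.*

*Proof*: Write $p_2=\langle w,\Pi w\rangle+2\langle\xi,w\rangle+\langle\beta,w'\rangle+\text{const}$, with $\Pi$ symmetric. The flow (9) is induced by
$$\dot w=\big(h(\Pi w+\xi)-\tfrac12h'\beta\big)'.$$

For $h=1$, (9) says $\dot L=L'$. So the derivation $\dot w=(1-\Pi)w'$ annihilates every $u_k$. Applying it to $p_2$ gives $\Pi^2=\Pi$ and $\Pi\xi=\xi$. Hence $V$ is the orthogonal sum of $\operatorname{Im}\Pi$ and $\ker\Pi$, and the derivation is the total derivative in the fields of $\ker\Pi$. These fields therefore do not occur in $L$, and we may assume $\Pi=1$.

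For $h=x$ we get $\dot w=xw'+w+\xi$ and $\dot u_k=xu_k'+ku_k$. By Euler's identity, $u_k$ is homogeneous of weight $k$ in the shifted field $w+\xi$, which we rename $w$.

Modulo total derivatives, a polynomial of weight three is a cubic form plus an antisymmetric term $\langle w,Sw'\rangle$. This defines the product and $S$. The flow (8) is induced by $\dot w=h'e$. For $h=x$ it gives $\dot\Lambda=-\partial_z\Lambda$, that is, $\dot p_k=kp_{k-1}$ with $p_0=\kappa$. The case $k=1$ gives $\langle e,e\rangle=\kappa$. The case $k=3$ gives $\langle e,w\cdot w\rangle=\langle w,w\rangle$, so $e$ is the unit.

Finally, (11) is induced by
$$\dot w=(w\cdot w+Sw')'. \tag{13}$$
The coefficient of $z^{\kappa-k}$ in (11) expresses $2u_{k+1}'$ through $u_1,\dots,u_k$ and $\dot u_k$. Since $u_{k+1}$ has no constant term, it is determined by induction. □

Let $M_v$ denote multiplication by $v$, which is a symmetric operator. When $M_y$ is invertible, put
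$$R=M_y^{-1},\qquad r=Re,\qquad \sigma=\langle e,r\rangle.$$

**Proposition 4:** *$V$ is a semisimple Jordan algebra. For every $y$ with $M_y$ invertible, there is a vector $\theta$ such that*
$$\langle S(r\cdot v),Rv\rangle=2\langle\theta,\;v\cdot v-(y\cdot v)\cdot(Rv)\rangle\qquad\text{for all }v\in V. \tag{14}$$
*For the same $y$,*
$$3\langle Sr,RSr\rangle+\langle r,Rr\rangle=\sigma^3. \tag{15}$$

*Proof*: We take $y=ze-w$ and expand in $z^{-1}$. The resulting identities are rational in $y$, so they hold whenever $M_y$ is invertible.

Order terms by their total number of $x$-derivatives, and write $\Phi=\Phi_0(w)+\langle\theta(w),w'\rangle+\cdots$. Dividing (11) by $\Lambda$ gives
$$\dot\Phi=2z\Phi'+\Phi''+(\Phi')^2+2p_1'+p_1''\,\partial_z\Phi+\cdots, \tag{16}$$
where the omitted terms have at least three derivatives. The left side is computed from (13).

*Terms with one derivative.* They give $y\cdot\nabla\Phi_0=-e$, so $\nabla\Phi_0=-r$. From (8) with $h=x$ we also get $\partial_z\Phi_0=\sigma$.

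The derivative of $r$ with respect to $w$ is $P=RM_r$. It is symmetric, because $r$ is a gradient. Thus $M_r$ commutes with $M_y$. Since $r=ez^{-1}+wz^{-2}+(w\cdot w)z^{-3}+\cdots$, we obtain $[M_w,M_{w\cdot w}]=0$, which is the Jordan identity.

*Terms with two derivatives.* The coefficient of $w''$ and the part quadratic in $w'=v$ give, respectively,
$$2y\cdot\theta=Sr+r-\sigma e, \tag{17}$$
$$2\langle\theta,v\cdot v\rangle-2\langle D\theta[y\cdot v],v\rangle=\langle r,v\rangle^2-\langle Pv,v\rangle. \tag{18}$$
Here $D$ is the derivative with respect to $w$. Differentiate (17) in the direction $y\cdot v$. In that direction the derivatives of $r$ and $\sigma$ are $r\cdot v$ and $\langle r,v\rangle$. Pairing the result with $Rv$ gives
$$2\langle D\theta[y\cdot v],v\rangle=2\langle\theta,(y\cdot v)\cdot(Rv)\rangle+\langle S(r\cdot v),Rv\rangle+\langle Pv,v\rangle-\langle r,v\rangle^2.$$
Substituting this in (18) proves (14).

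*Linearization at a constant field $\lambda$.* Put $\ell(z)=\exp\Phi_0(z;\lambda)$ and $F=\ell(z+\mu)/\ell(z)$. A perturbation $e^{\mu x}v$ of $w=\lambda$ changes $\Phi$, to first order, by $e^{\mu x}\langle\alpha,v\rangle$ for some series $\alpha(z,\mu,\lambda)$. The linearization of (11) and (13), divided by $\mu$, is
$$\langle\alpha,(2z+\mu-2M_\lambda-\mu S)v\rangle=-(1+F)\langle e,v\rangle.$$
The flow (8) with $h=e^{\mu x}$ gives $\mu\langle\alpha,e\rangle=1-F$. Take $v=(2z+\mu-2M_\lambda-\mu S)^{-1}e$, and then replace $z$ by $z-\mu/2$. We find
$$\frac{f-1}{f+1}=\frac\mu2\Big\langle e,\big(M_y-\tfrac\mu2S\big)^{-1}e\Big\rangle,\qquad f=\frac{\ell(z+\mu/2)}{\ell(z-\mu/2)}, \tag{19}$$
with $y=ze-\lambda$.

Now $\log f=\mu\sigma+\frac{\mu^3}{24}\partial_z^2\sigma+O(\mu^5)$, and $\partial_z^2\sigma=2\langle r,Rr\rangle$. The left side of (19) is $\tanh(\frac12\log f)$, so its coefficient of $\mu^3$ is $\frac1{24}(\langle r,Rr\rangle-\sigma^3)$. On the right side this coefficient is $-\frac18\langle Sr,RSr\rangle$. This proves (15).

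*Semisimplicity.* By (19), $F$ is a rational function of $z$ for fixed $\lambda$ and $\mu=1$. Its logarithmic derivative $\sigma(z+1)-\sigma(z)$ therefore has only simple poles. If $\lambda$ is nilpotent, then $\sigma=\sum_k\langle e,\lambda^k\rangle z^{-k-1}$ is a finite sum, and it follows that $\langle e,\lambda\rangle=0$.

The radical of $V$ is an ideal consisting of nilpotent elements. So any $\lambda$ in it satisfies $\langle\lambda,v\rangle=\langle e,\lambda\cdot v\rangle=0$ for all $v$, and $\lambda=0$. □

To solve (14) and (15) we use the Peirce decomposition [18]. A semisimple complex Jordan algebra is a direct sum of simple ideals. It has a *frame*, that is, a set of orthogonal primitive idempotents $e_1,\dots,e_d$ with sum $e$. For any frame,
$$V=\bigoplus_i\mathbb Ce_i\oplus\bigoplus_{i<j}V_{ij}. \tag{20}$$
On $V_{ij}=V_{ji}$ the idempotents $e_i,e_j$ act as $\frac12$, and the others act as $0$. The square of an element of $V_{ij}$ is a multiple of $e_i+e_j$. Finally, $V_{ij}\ne0$ exactly when $e_i$ and $e_j$ lie in the same simple ideal.

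Since multiplications are symmetric, (20) is orthogonal, and $\epsilon_i:=\langle e_i,e_i\rangle\neq0$. Suppose $V_{ij}\ne0$. For $u\in V_{ij}$ we have $\langle e_i,u\cdot u\rangle=\frac12\langle u,u\rangle=\langle e_j,u\cdot u\rangle$. Therefore $\epsilon_i=\epsilon_j$, and
$$u\cdot v=\frac{\langle u,v\rangle}{2\epsilon_i}(e_i+e_j)\qquad\text{for }u,v\in U_{ij}:=\mathbb C(e_i-e_j)\oplus V_{ij}.$$
Any $u\in U_{ij}$ with $\langle u,u\rangle=2\epsilon_i$ gives a *rotated frame*, in which $e_i,e_j$ are replaced by $\frac12(e_i+e_j\pm u)$. The new $V_{ij}$ is the orthogonal complement of $u$ in $U_{ij}$.

**Proposition 5:** *There is a frame with the following properties.*

*(i) Every $\epsilon_i$ is $\pm1$.*

*(ii) Each simple ideal contains either one idempotent of the frame or two consecutive ones.*

*(iii) $SV_{ij}=0$ and $\langle e_i,Se_j\rangle=\epsilon_i\epsilon_j$ for all $i<j$.*

*Proof*: Start with any frame and a generic $y=\sum y_ie_i$. Then $r=\sum r_ie_i$ with $r_i=1/y_i$. On $V_{ij}$, the operators $M_y$ and $M_r$ act as $m=\frac12(y_i+y_j)$ and $mr_ir_j$.

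Put $v=e_k+u$ in (14), with $u\in V_{ij}$. Only the cross terms survive, and they give
$$r_ir_j\Big(\frac{y_i-y_j}2\Big)^2\langle Se_k,u\rangle=2(y_k-m)^2\langle\theta,e_k\cdot u\rangle.$$
The right side vanishes for $k\ne i,j$, and it takes the same value for $k=i$ and $k=j$. Hence
$$\langle Se_k,V_{ij}\rangle=0\quad(k\ne i,j),\qquad \langle S(e_i-e_j),V_{ij}\rangle=0. \tag{21}$$
Suppose $V_{ij}\neq0$, and apply (21) to all rotated frames. The non-null vectors span $U_{ij}$, and so do their orthogonal complements. Since $S$ is antisymmetric, we obtain
$$\langle Se_k,U_{ij}\rangle=0\quad(k\ne i,j),\qquad\langle SU_{ij},U_{ij}\rangle=0. \tag{22}$$

Write $\langle e_i,Se_j\rangle=\epsilon_i\epsilon_js_{ij}$. By (21), $Se_i$ and $Se_j$ have the same component $v_{ij}$ in $V_{ij}$, and the component of $Sr$ there is $(r_i+r_j)v_{ij}$. Equation (15) becomes the polynomial identity
$$3\sum_i\epsilon_ir_i\Big(\sum_js_{ij}\epsilon_jr_j\Big)^2+6\sum_{i<j}r_ir_j(r_i+r_j)\langle v_{ij},v_{ij}\rangle=\Big(\sum_i\epsilon_ir_i\Big)^3-\sum_i\epsilon_ir_i^3.$$
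The coefficient of $r_i^3$ gives $\epsilon_i^3=\epsilon_i$, which is (i). For distinct indices, the coefficients of $r_ir_j^2$ and $r_ir_jr_k$ then give
$$s_{ij}^2+2\epsilon_i\langle v_{ij},v_{ij}\rangle=1, \tag{23}$$
$$s_{ij}s_{ik}+s_{ji}s_{jk}+s_{ki}s_{kj}=1. \tag{24}$$

By (22), $s_{ki}=s_{kj}$ whenever $V_{ij}\ne0$ and $k\ne i,j$. If $e_1,e_2,e_3$ lay in one simple ideal, we would have
$$s_{12}=s_{13}=-s_{31}=-s_{32}=s_{23}=s_{21}=-s_{12}.$$
All these numbers would vanish, contradicting (24). So each simple ideal contains at most two idempotents of the frame.

Consider an ideal containing $e_i$ and $e_j$. The component of $S(e_i+e_j)$ in $U_{ij}$ is
$$\rho=\epsilon_is_{ij}(e_i-e_j)+2v_{ij}.$$
By (23), $\langle\rho,\rho\rangle=2\epsilon_i$. Rotate the frame so that $e_i-e_j=\rho$. This leaves $\rho$ unchanged, so now $v_{ij}=0$. Do this in every such ideal.

Then $V_{ij}$ is orthogonal to every $Se_k$, and to $SU_{ij}$. It is also orthogonal to $SU_{kl}$ for any other ideal, by (21) applied to the rotated frames of that ideal. Hence $SV_{ij}=0$.

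Now (23) gives $s_{ij}=\pm1$ for all $i\neq j$. Equation (24) excludes $s_{ij}=s_{jk}=s_{ki}=1$. The relation $s_{ij}=1$ is therefore a total order, and we number the frame accordingly. This gives (iii). Two idempotents of one ideal are consecutive, because $s_{ki}=s_{kj}$ for all other $k$. □

*Proof of the Theorem*: Sufficiency is Proposition 2. For necessity, suppose first that $c=0$ and $g$ is invertible.

Take the frame of Proposition 5. Let $a_i$ be the coordinate of $w$ along $e_i$. Let the $\phi_l$ be coordinates in each nonzero $V_{i,i+1}$, for a basis whose Gram matrix is $\epsilon_i$ times the identity. These fields satisfy (6), and (12) becomes
$$p_1=\sum_i\epsilon_ia_i,\qquad \tfrac13\int p_3=\int\Big(\tfrac13\sum_i\epsilon_ia_i^3+\tfrac12\sum\epsilon_i(a_i+a_{i+1})\phi_l^2+\sum_{i<j}\epsilon_i\epsilon_ja_ia_j'\Big). \tag{25}$$
The middle sum runs over the nonzero spaces $V_{i,i+1}$ and their coordinates.

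Assign $(\partial-a_i)^{\epsilon_i}$ to each one-dimensional ideal. To each other ideal assign
$$(\partial-a_i)(\partial-a_{i+1})-\tfrac12\sum\phi_l^2\qquad\text{or}\qquad\Big[(\partial-a_{i+1})(\partial-a_i)-\tfrac12\sum\phi_l^2\Big]^{-1},$$
according as $\epsilon_i=1$ or $-1$. Let $\tilde L$ be the product of these operators, with $i$ increasing from left to right. By Proposition 2 it is a Miura transformation, and it has order $\sum\epsilon_i=\langle e,e\rangle=\kappa$.

The composition rule for symbols shows that $p_1$ is additive under products, and that
$$\int p_3(L_1L_2)=\int\big(p_3(L_1)+p_3(L_2)+3\,p_1(L_1)\,p_1(L_2)'\big).$$
In particular, $p_1$ and $\int p_3$ change sign under inversion. For the two blocks (4), $\frac13\int p_3$ equals
$$\int\tfrac13a^3\qquad\text{and}\qquad\int\Big(\tfrac13(a^3+b^3)+\tfrac12(a+b)\sum\phi_l^2+ab'\Big).$$
So $\tilde L$ also has the data (25), and $L=\tilde L$ by Proposition 3.

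The same computation applies to any factorization (5). It shows that the blocks correspond to the simple ideals of $V$, that their order is fixed by $S$, and that the frame is fixed by the vectors $\rho$. Only the bases of the spaces $V_{i,i+1}$ remain free. This proves uniqueness.

In the general case, adjoin $\chi$ as in Proposition 1. Adjoin also a partner field for each null direction of the bracket matrix, so that this matrix becomes invertible. The operator $L^\chi$ is admissible. It therefore has an essentially unique factorization (5), in affine functions $\hat a_i,\hat\phi_l$ with independent linear parts which satisfy (6) with $c=0$. On constant fields,
$$p_1(L^\chi)=\sum\epsilon_i\hat a_i,\qquad p_2(L^\chi)=\sum\epsilon_i\hat a_i^2+\sum\eta_l\hat\phi_l^2.$$
Here $p_2$ does not depend on the partner fields. Also $\partial p_2/\partial\chi=2p_1$, since a constant $\chi$ shifts $z$.

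By independence, no partner field occurs in $\hat a_i$ or $\hat\phi_l$. Moreover $\hat a_i=a_i+\chi$ and $\hat\phi_l=\phi_l$, where $a_i,\phi_l$ are affine in the $w$'s. These satisfy (6), and setting $\chi=0$ gives (5). □

We now return to the cmKP hierarchy, for which $u_1=v_1$ and $u_2=v_2+v_1'$.

**Proposition 6:** *Let $n\geq1$. The admissible Miura transformations of the second cmKP structure are exactly*
$$K_n=\partial^{-1}B_1\cdots B_s,$$
*where the blocks have total order $n+1$ and their fields satisfy (6) with $c=1$ and all signs positive. At least $n+1$ free fields are needed. With exactly $n+1$ fields, the only solution up to an affine change of fields is*
$$K_n=\partial^{-1}(\partial-a_1)\cdots(\partial-a_{n+1}),\qquad\{a_i,a_j\}=(1-\delta_{ij})\delta'.$$

*Proof*: Apply the Theorem to $L=\partial K_n$. The matrix of the brackets (6) has determinant $\pm(1-c\kappa)=\mp n\ne0$, so the fields $a_i,\phi_l$ are independent. For generic constant values of these fields, the symbols of different blocks have no common zero. Since the symbol of $L$ is a polynomial, no exponent is negative. Thus $d=n+1$, and each second-order block requires at least one more field. □

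Admissibility cannot be dropped for indefinite brackets. For $n=1$, the substitution $a_2\mapsto a_2+(a_1^2)'$ preserves the brackets in Proposition 6 and produces a non-admissible transformation. In the definite setting of the original KW theorem, however, no assumption on weights is needed.

**Proposition 7:** *Suppose that $\kappa$ and the coefficients of the $u_k$ are real, and that $g$ is real and definite. Then every Miura transformation for $\Omega_0$ is admissible, and hence has the form (5).*

*Proof*: We may take $g=\pm1$. For a differential polynomial $p$, the flow of $-\int hp$ changes $p$ by $Q_ph$, where
$$Q_p=\pm\sum_iD_i\,\partial\,D_i^*,\qquad D_i=\sum_j\frac{\partial p}{\partial w_i^{(j)}}\,\partial^j.$$
Let $p$ be real and nonconstant, of differential order $m$. Then $Q_p$ has order $2m+1$, with nonzero leading coefficient $\pm\sum_i(\partial p/\partial w_i^{(m)})^2$. The same observation, applied to the top-degree part of $p$, shows that $Q_p$ has degree exactly $2\deg p-2$ in the fields.

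On the other hand, (8) and (9) give
$$Q_{p_1}=\kappa\partial,\qquad Q_{p_2}=4p_2\partial+2p_2'+\gamma_1p_1\partial^2+\gamma_2\partial^3,$$
with constants $\gamma_1,\gamma_2$. The first formula shows that $p_1$ is affine in $w$. The second then shows that $p_2$ has degree at most two and order at most one. If its order is one, then $\sum_i(\partial p_2/\partial w_i')^2$ is constant, so each of the real polynomials $\partial p_2/\partial w_i'$ is constant. Hence $p_2$ has weight at most two. □

To summarize, we have determined all admissible Miura transformations of the brackets $\Omega_c$, including the second cmKP structure. Each one defines a semisimple Jordan algebra. The dispersive terms force its simple ideals to have rank one or two, attach a sign to each ideal, and order them. The ideals of rank one give the linear factors of [1,3,7,8], and those of rank two give the classical form of the multi-field realizations of [10–12]. No other factors occur, whatever the order or the number of fields. We have not treated the quantum problem, and it would be interesting to know whether (14) and (15) have quantum analogues.
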